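\documentclass[11pt,reqno]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Energy-critical damped waves with slowly decaying data]{Diffusion phenomena and infinite time blow-up for the energy-critical damped wave equation with slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global radial solutions, of arbitrary size, to the focusing energy-critical damped wave equation in three dimensions, with data of order $|x|^{-\gamma}$, $\gamma>1/2$. A solution which does not decay shows a second kind of diffusion phenomenon: $|x|u$ is approximated by a solution of the heat equation on the half-line with the Neumann condition, in place of the usual Dirichlet condition. The boundary value of this profile, when it is nondegenerate, selects the ground state to which the solution is asymptotic. As a consequence, every non-decaying global solution with a tail $A|x|^{-\gamma}$, $A\neq0$, $\gamma\le2$, obeys the law predicted by Fila and King for the parabolic equation, with an explicit constant. We also prove that all the predicted rates occur. In particular, some smooth compactly supported data give a global solution whose maximum grows like $t^{1/2}$.
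\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider real-valued radial solutions of
\begin{align}\label{nldw}
\left\{\begin{array}{ll}
\partial_t^2u-\Delta u+\partial_tu=u^5,&(t,x)\in[0,\infty)\times\R^3,\\
u(0,x)=u_0(x),\ \partial_tu(0,x)=u_1(x),&x\in\R^3.
\end{array}\right.
\end{align}
The power five is critical for the energy space $\cH=\dot H^1\times L^2$, and the regular radial stationary solutions are
\[
U_h(x)=h\Big(1+\frac{h^4|x|^2}{3}\Big)^{-1/2},\qquad h\in\R .
\]
Our aim is to describe global solutions without a smallness assumption, and to find how their behavior depends on the decay of the data at spatial infinity.

Small solutions of damped wave equations with power nonlinearities are governed by the heat equation. This goes back to Matsumura \cite{Ma}. The critical exponent for localized data was found by Todorova and Yordanov \cite{TY}, and the Gaussian profile was obtained in all dimensions by Hayashi, Kaikina and Naumkin \cite{HKN}. For slowly decaying data, Narazaki and Nishihara \cite{NN} and Ikeda, Inui and Wakasugi \cite{IIW} showed that the profile is the heat evolution of $u_0+u_1$, so that the tail of the data determines the decay rate. See also \cite{IIOW}, and \cite{FG} for an absorbing nonlinearity. The paper \cite{IIW} is the starting point of the present work.

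Much less is known about large solutions at the energy-critical power. Inui \cite{In} and Inui and Wakasugi \cite{IW} developed the Cauchy theory, and \cite{In} gives conditions for decay and for blow-up. In dimensions $n\ge4$, Gu and Zhao \cite{GZ} decomposed bounded radial solutions into rescaled ground states, but did not determine the scales. If a mass term is added and the power is subcritical, global radial solutions converge to an equilibrium (Burq, Raugel and Schlag \cite{BRS}). For \eqref{nldw} the equilibria form a noncompact family along which the energy is constant, and a solution may drift along this family.

For the undamped equation, the radial decomposition in three dimensions is due to Duyckaerts, Kenig and Merle \cite{DKM}, and Shen \cite{Sh} excluded the presence of several bubbles. Donninger and Krieger \cite{DK} constructed solutions whose scale drifts as $t\to\infty$.

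For the parabolic equation $u_t-\Delta u=u^5$ in $\R^3$, there is a precise prediction. Following the matched expansions of Galaktionov and King \cite{GK}, Fila and King \cite{FK} conjectured that positive solutions on the threshold between decay and blow-up, with data behaving like $A|x|^{-\gamma}$, satisfy
\begin{align}\label{fk}
\|u(t)\|_{L^\infty}\sim t^{\frac{\gamma-1}{2}}\ \ (\gamma<2),\qquad
\frac{t^{1/2}}{\log t}\ \ (\gamma=2),\qquad t^{1/2}\ \ (\gamma>2).
\end{align}
For each $\gamma>1$, del Pino, Musso and Wei \cite{PMW} constructed a solution with this rate. Classifications of the parabolic dynamics are available in dimensions $n\ge7$ \cite{CMR,KiM}.

Here we prove the law \eqref{fk} for the damped wave equation. For $\gamma\le2$ the result covers every radial global solution with such a tail which does not decay. To our knowledge, neither a law for the scale nor an example of infinite time blow-up was known for \eqref{nldw}.

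\subsection{Main results}
By a solution we mean a smooth radial function $u$ such that $\vec u=(u,\partial_tu)$ is continuous in time with values in $\cH$. We say that a global solution \emph{decays} if $\|\vec u(t)\|_{\cH}\to0$ as $t\to\infty$. We assume that
\begin{align}\label{data}
|u_0(x)|+\langle x\rangle|\nabla u_0(x)|+|u_1(x)|\le C\langle x\rangle^{-\gamma}
\quad\text{for some }\gamma>\frac12 ,
\end{align}
and we write $\bar\gamma=\min\{\gamma,2\}$. Let $G(t,r)=(4\pi t)^{-1/2}e^{-r^2/(4t)}$ be the \emph{one-dimensional} heat kernel, let $\cG(t)$ be the convolution with $G(t)$, and put
\[
\varphi(r)=|r|\,(u_0+u_1)(|r|),\qquad r\in\R .
\]

\begin{theorem}[Asymptotic behavior of global solutions]\label{thm_asy}
Let $u$ be a global solution of \eqref{nldw} which does not decay, with data satisfying \eqref{data}. Then there are $M\in\R$ and $\varsigma>0$ such that $\Theta(t)=\cG(t)\varphi+MG(t)$ has the following properties as $t\to\infty$.

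\noindent{\rm(i)} We have
\[
\sup_{|x|\ge t^{1/2-\varsigma}}\big|\,|x|u(t,x)-\Theta(t,|x|)\big|=o\big(t^{\frac{1-\bar\gamma}{2}}\big).
\]

\noindent{\rm(ii)} Suppose that
\begin{align}\label{nondeg}
\liminf_{t\to\infty}t^{\frac{\bar\gamma-1}{2}}|\Theta(t,0)|>0 .
\end{align}
Then
\[
\|\vec u(t)-(U_{h(t)},0)\|_{\cH}\to0,\qquad\text{where}\quad h(t)=\frac{\sqrt3}{\Theta(t,0)} .
\]

\noindent{\rm(iii)} If \eqref{nondeg} holds and $\gamma>1$, then $\|u(t)-U_{h(t)}\|_{L^\infty}=o(|h(t)|)$.
\end{theorem}

Since $\cG(t)\varphi(0)=(\pi t)^{-1/2}\int_0^\infty e^{-r^2/(4t)}\varphi(r)\,dr$, the rates can be read off at once.

\begin{corollary}[The Fila--King law]\label{cor_fk}
Let $u$ be as in Theorem \ref{thm_asy}. If $\gamma\le2$, assume that $|x|^\gamma(u_0+u_1)(x)\to A\ne0$ as $|x|\to\infty$. If $\gamma>2$, assume that $M_\infty:=M+\int_\R\varphi\,dr\ne0$. Then \eqref{nondeg} holds, and $h(t)$ is given by Table 1 up to a factor $1+o(1)$. For $\gamma>1$ we have $\|u(t)\|_{L^\infty}=(1+o(1))|h(t)|\to\infty$.
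\end{corollary}

\begin{table}[h]
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|c|}\hline
Decay of the data&$h(t)$&The ground state\\ \hline\hline
$\frac12<\gamma<2$&$\dfrac{2^{\gamma-1}\sqrt{3\pi}}{A\,\Gamma(1-\gamma/2)}\,t^{\frac{\gamma-1}{2}}$&
spreads, converges, concentrates for $\gamma<1$, $\gamma=1$, $\gamma>1$\\[5pt] \hline
$\gamma=2$&$\dfrac{2\sqrt{3\pi}}{A}\,\dfrac{t^{1/2}}{\log t}$&concentrates\\[5pt] \hline
$\gamma>2$&$\dfrac{2\sqrt{3\pi}}{M_\infty}\,t^{1/2}$&concentrates\\[5pt] \hline
\end{tabular}
\caption{Global solutions which do not decay}
\end{table}

Next, we show that every line of the table occurs.

\begin{theorem}[Existence of non-decaying global solutions]\label{thm_ex}
Let $\psi\in C^\infty(\R)$ be even and nonnegative, with $\psi=1$ on $[-1,1]$. Assume either that $\psi(r)=|r|^{1-\gamma}$ for $|r|\ge2$ with some $\gamma>1/2$, or that $\psi$ has compact support (in this case we put $\gamma=3$). Then for every sufficiently large $L$ there is $\alpha=1+O(L^{-1/2})$ such that the solution with
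\[
u_0(x)=\alpha\,U_1(x)\,\psi(|x|/L),\qquad u_1=0
\]
is global, does not decay, and satisfies \eqref{nondeg}. In particular, there are $C_0^\infty$ data for which $t^{-1/2}\|u(t)\|_{L^\infty}$ has a finite positive limit.
\end{theorem}

\begin{remark}
{\rm(i)} The profile in \cite{IIW} is the three-dimensional heat evolution of $u_0+u_1$. After multiplication by $r=|x|$, it is the one-dimensional heat evolution of the \emph{odd} extension of $r(u_0+u_1)$. In Theorem \ref{thm_asy} the \emph{even} extension appears. Thus the ground state changes the effective boundary condition at the origin from Dirichlet to Neumann.

{\rm(ii)} Theorem \ref{thm_asy} assumes no sign condition, no closeness to a ground state, and no bound on $\|\vec u(t)\|_\cH$. For $\gamma\le2$, the tail of the data alone fixes the sign and the asymptotic scale of the ground state.

{\rm(iii)} We do not determine the rate when \eqref{nondeg} fails, for instance when $\gamma>2$ and $M_\infty=0$. The radial symmetry and the dimension are both used in an essential way.
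\end{remark}

The main tool is Proposition \ref{prop_key}. It states that if a solution loses little energy during a time interval of fixed length, then at most times of this interval it is close to a \emph{single} $U_h$. The error is linear in $\|\partial_tu\|_{L^2_{t,x}}$ and uniform in $h$. To prove it, we solve the equation in the radial direction, from $r=1$ towards the vertex of an exterior light cone, and we choose the vertex by the Hardy--Littlewood maximal theorem. Exterior cones were introduced into the study of the undamped equation by Duyckaerts, Kenig and Merle (see \cite{DKM}). Radiation profiles and maximal functions are also used in \cite{Sh}.

Proposition \ref{prop_key} gives both an approximate Neumann condition and an upper bound for the remaining energy in terms of its rate of dissipation. Together with the linear decay estimates, these two facts form a closed system (Proposition \ref{prop_out}), which justifies the matching performed formally for the heat equation in \cite{GK,FK}. No spectral information on the linearized operator is needed.

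Section 2 contains Proposition \ref{prop_key} and its consequence for the energy of global solutions. Theorem \ref{thm_asy} is proved in Section 3, and Theorem \ref{thm_ex} in Section 4. Four auxiliary lemmas are placed in the Appendix.

\subsection{Notations}
We write $X\lesssim Y$ for $X\le CY$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The norm $\|\cdot\|$ without a subscript is the $L^2$-norm in $r$, on $(0,\infty)$ or on $\R$. We put
\[
w=ru,\qquad y=r^{-1/2}w,\qquad f=r^{-4}w^5,\qquad Q_h=rU_h,\qquad y_h=r^{-1/2}Q_h .
\]
With $\cL=\partial_t^2+\partial_t-\partial_r^2$, the equation becomes $\cL w=f$ for $r>0$, and $w(t,0)=0$. We denote by $\cD(t)g$ the solution of $\cL V=0$ on $\R$ with data $(0,g)$.

We use $\|\vec w\|_\cH^2=\|w_r\|^2+\|w_t\|^2$, which is $(4\pi)^{-1}\|\vec u\|_{\cH}^2$, and $\vec Q_h=(Q_h,0)$. On every interval $(0,R)$ we have $\sup|y|\le\|w_r\|$, $\|w/r\|\le2\|w_r\|$ and $\int r^{-4}w^6\lesssim\|w_r\|^6$. The energy satisfies
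\[
E(t)=\int_0^\infty\Big(\frac{w_t^2+w_r^2}{2}-\frac{w^6}{6r^4}\Big)dr,\qquad E'(t)=-\|w_t(t)\|^2 .
\]
All $Q_h$ with $h\ne0$ have the same energy $E_*$. Moreover,
\begin{align}\label{Q}
Q_h'=h\Big(1+\frac{h^4r^2}{3}\Big)^{-3/2},\qquad Q_h^{-2}=\frac{1}{h^2r^2}+\frac{h^2}{3},\qquad\int_0^\infty y_h^4\,\frac{dr}{r}=\frac32 .
\end{align}
Since $Q_h$ is stationary and $w\mapsto w^6$ is convex, $\epsilon=w-Q_h$ satisfies, for $h\neq0$,
\begin{align}\label{conv}
0\le\frac12\|\vec w-\vec Q_h\|_\cH^2-(E-E_*)\lesssim\int_0^\infty r^{-4}(Q_h^4\epsilon^2+\epsilon^6)\,dr .
\end{align}

We use the standard local theory. It is obtained from the Strichartz estimates as in \cite[Section 2]{KeM}, with $-\partial_tu$ regarded as a source in $L^1_tL^2_x$; see also \cite{In,IW}. The problem is locally well-posed in $\cH$ in both time directions, the flow is locally Lipschitz, and smoothness is preserved. There is an absolute constant $c_0>0$ such that data within distance $c_0$ of $\vec Q_h$ have a lifespan which is bounded below, locally uniformly in $h\ne0$.

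\section{Approximation by stationary solutions}
\subsection{Preliminary estimates}
In Sections 2.1 and 2.2 we consider
\begin{align}\label{eqb}
w_{tt}+bw_t-w_{rr}=f,\qquad0\le b\le1,
\end{align}
where $w=ru$ with $u$ smooth. The constants do not depend on $b$. For $0<\sigma\le1$, the function $\sigma^{-1/2}w(t_0+\sigma t,\sigma r)$ solves \eqref{eqb} with $b\sigma$ in place of $b$. This scaling preserves $y$, $\|w_t\|$, $\|w_r\|$ and the family $\{Q_h\}$. We introduce the Pohozaev quantity
\[
H=\frac r2w_r^2-\frac12ww_r+\frac{w^6}{6r^3}=\frac12(ry_r)^2-\frac18y^2+\frac16y^6,\qquad
P_\phi(r)=\int\phi(t)\Big(\frac r2w_t^2+H\Big)dt .
\]

\begin{lemma}\label{lem_poh}
Let $w$ solve \eqref{eqb} for $|t|\le8$, with $\int_{-8}^8\|w_t\|^2dt\le d^2\le1$. Then for $0<r\le1/d$ and $\phi\in C_0^\infty(-7,7)$ we have
\[
\int_{-7}^7(rw_t^2+rw_r^2+y^6)\,dt\lesssim1,\qquad\sup_{|t|\le7}|y(t,r)|\lesssim1+\frac1r,\qquad|P_\phi(r)|\le C_\phi(d^2+rd).
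\]
\end{lemma}
\begin{proof}
By \eqref{eqb}, $H_r=(rw_r-w/2)(w_{tt}+bw_t)$. For $\phi\in C_0^\infty(-8,8)$, an integration by parts in $t$ gives
\begin{align}\label{poh}
P_\phi'(r)=\int\phi w_t^2\,dt+r^{1/2}\int(b\phi-\phi')\,w_t\,ry_r\,dt,\qquad P_\phi(0)=0 .
\end{align}
First take $\phi=\zeta^2$, where $0\le\zeta\le1$ and $\zeta=1$ on $[-7,7]$. Put $X(r)^2=\int\zeta^2(rw_t^2+(ry_r)^2+y^6)\,dt$. Then $X^2\lesssim1+|P_\phi|$, while \eqref{poh} and the Schwarz inequality give
\[
|P_\phi(r)|\le d^2+Crd\sup_{(0,r)}X .
\]
Hence $X\lesssim1$ for $r\le1/d$, which is the first estimate. The second follows from the Sobolev inequality in $t$, and the third from \eqref{poh}.
\end{proof}

\begin{lemma}\label{lem_cpt}
For every $\Lambda>1$ there is $d_\Lambda>0$ such that, if $d\le d_\Lambda$ in Lemma \ref{lem_poh}, then
\[
\int_{1/\Lambda}^1\sup_{|t|\le1}y(t,r)^4\,\frac{dr}{r}\le2 .
\]
\end{lemma}
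\begin{proof}
Let $w_k$ be a sequence of solutions with $d_k\to0$. By Lemma \ref{lem_poh}, it is bounded in $L^\infty_rH^1_t\cap W^{1,\infty}_rL^2_t$ on compact subsets of $[-7,7]\times(0,\infty)$. Hence a subsequence converges locally uniformly. The limit $\bar w$ is independent of $t$ and solves $\bar w''+r^{-4}\bar w^5=0$.

Multiplying the equation for $w_k-\bar w$ by $\zeta^2(w_k-\bar w)$, where $\zeta$ is a cut-off function, we see that $\partial_rw_k\to\bar w'$ in $L^2_{loc}$. The last estimate of Lemma \ref{lem_poh} then shows that $H\equiv0$ for $\bar w$. In the variable $\log r$, the function $\bar y=r^{-1/2}\bar w$ solves $\bar y''=\bar y/4-\bar y^5$, and $H$ is the Hamiltonian. The level $H=0$ consists of the origin and two homoclinic orbits, so $\bar y=y_h$ for some $h\in\R$. By \eqref{Q}, the integrals in question converge along the subsequence to a number not exceeding $3/2$.
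\end{proof}

\subsection{Approximation by a single ground state}
\begin{proposition}\label{prop_key}
There is $c_1>0$ with the following property. Let $w$ solve \eqref{eqb} for $|t|\le9$, put $d^2=\int_{-9}^9\|w_t\|^2dt$, and let $R\ge1$ satisfy $Rd\le c_1$. Then there is a subset of $[0,1]$ of measure at least $3/4$, whose points we call good times, such that for each good time $t_0$ some $h\in\R$ satisfies
\begin{align}
\label{key1}\|w_t(t_0)\|+\|w_r(t_0)-Q_h'\|_{L^2(0,R)}&\lesssim Rd,\\
\label{key2}\sup_{0\le t\le1}\|(w_t(t),\,w_r(t)-Q_h')\|_{L^2(1,R)}&\lesssim Rd .
\end{align}
\end{proposition}
\begin{proof}
Put $Z(r)=\|w_t(\cdot,r)\|_{L^2(-9,9)}$, so that $\|Z\|=d$. By Lemma \ref{lem_poh},
\begin{align}\label{osc}
|w(t_1,r)-w(t_2,r)|+|f(t_1,r)-f(t_2,r)|\lesssim Z(r)\qquad\Big(|t_1|,|t_2|\le7,\ \frac12\le r\le R+1\Big).
\end{align}

\noindent{\bf Step 1:} The radiation through $r=1$.
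The functions $g_\pm=w_t\pm w_r$ satisfy $(\partial_t\mp\partial_r)g_\pm=f-bw_t$. With $q_\pm(\xi)=g_\pm(\xi\mp1,1)$, we obtain for $0<r\le1$
\begin{align}\label{char}
g_\pm(t,r)=q_\pm(t\pm r)\pm\int_r^1(f-bw_t)(t\pm r\mp\sigma,\sigma)\,d\sigma .
\end{align}
The functions $B_\pm(\xi)=\int_0^1|w_t(\xi\mp\sigma,\sigma)|\,d\sigma$ satisfy $\|B_\pm\|_{L^2(-6,6)}\le d$. Adding the two identities \eqref{char} and using \eqref{osc}, we find that $q_+(t+r)+q_-(t-r)$ is $O(d)$ in $L^2([-5,5]\times[\frac12,1])$.

In the variables $(t+r,t-r)$, this strip contains the squares $[\xi+\frac32,\xi+2]\times[\xi,\xi+\frac12]$ for $-5\le\xi\le3$. On each square, $q_+$ and $-q_-$ are within $O(d)$ of a common constant in $L^2$. Overlapping squares give the same constant up to $O(d)$. Hence there is $c\in\R$ such that
\[
K_\pm:=|q_\pm\mp c|+B_\pm\quad\text{satisfies}\quad\|K_\pm\|_{L^2(-3,3)}\lesssim d .
\]
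Writing $f_\pm=f(t\pm r\mp\sigma,\sigma)$, we deduce from \eqref{char} that
\begin{align}
\label{wt}\Big|2w_t(t,r)-\int_r^1(f_+-f_-)\,d\sigma\Big|&\le K_+(t+r)+K_-(t-r),\\
\label{wr}\Big|2w_r(t,r)-2c-\int_r^1(f_++f_-)\,d\sigma\Big|&\le K_+(t+r)+K_-(t-r).
\end{align}
We extend $K_\pm$ by zero outside $(-3,3)$, and $\|w_t\|$ by zero outside $(-9,9)$. We call $t_0\in[0,1]$ good if
\begin{align}\label{max}
\int_{t_0-\sigma}^{t_0+\sigma}\big(K_+^2+K_-^2+\|w_t\|^2\big)\,dt\le C_0d^2\sigma\qquad\text{for all }\sigma>0 .
\end{align}
By the weak type $(1,1)$ maximal inequality, the good times have measure at least $3/4$ if $C_0$ is large. At a good time we have $\|w_t(t_0)\|\lesssim d$. In Steps 2 and 3 we translate $t_0$ to $0$.

\noindent{\bf Step 2:} Estimates in the cone $|t|\le r\le1$.
Put
\[
Y(r)=\sup_{|t|\le r}|y(t,r)|,\qquad N(r)=\int_r^1Y^4\,\frac{d\sigma}{\sigma},\qquad m(r)=\frac1r\int_{-r}^r|w_t(t,r)|\,dt .
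\]
Since $u$ is smooth, $N(0)$ is finite. For $|t_1|,|t_2|\le\sigma$ we have
\[
|f(t_1,\sigma)-f(t_2,\sigma)|\le5\sigma^{-1}Y(\sigma)^4m(\sigma).
\]
If $|t|\le r\le\sigma$, then $|t\pm r\mp\sigma|\le\sigma$. Therefore \eqref{wt}, \eqref{max} and the Gronwall inequality give
\begin{align}\label{m}
m(r)\le Cd+5\int_r^1Y^4m\,\frac{d\sigma}{\sigma}\le Cd\,e^{5N(r)} .
\end{align}
Define $h=c+\int_0^1f(0,\sigma)\,d\sigma$. By \eqref{wr} and \eqref{m},
\[
w_r(0,r)=h-\int_0^rf(0,\sigma)\,d\sigma+\mathcal E(r),\qquad|\mathcal E(r)|\le K_+(r)+K_-(-r)+Cd\,e^{5N(0)} .
\]
The function $Q_h$ satisfies the same integral equation with $\mathcal E=0$. Hence $\epsilon=w(0,\cdot)-Q_h$ obeys
\begin{align}\label{eps}
|\epsilon'(r)|\le|\mathcal E(r)|+5\int_0^r(Y^4+y_h^4)\frac{|\epsilon(\sigma)|}{\sigma}\,\frac{d\sigma}{\sigma}.
\end{align}
We average this over $(0,r)$ and use \eqref{max}, \eqref{Q} and the Gronwall inequality. The result is
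\begin{align}\label{eps2}
\frac{|\epsilon(r)|}{r}\lesssim d\,e^{5N(0)}e^{5(N(0)-N(r))} .
\end{align}

\noindent{\bf Step 3:} Proof of $N(0)\le2$.
By \eqref{max}, Lemma \ref{lem_cpt} with $\Lambda=e^{20}$ applies to $\sigma^{-1/2}w(\sigma t,\sigma r)$ for every $\sigma\le1$, provided that $c_1$ is small. Therefore $N(r)\le2+\frac1{10}\log\frac1r$, that is, $e^{5N(r)}\lesssim r^{-1/2}$.

Suppose that $N(0)>2$, and take $r_1$ with $N(0)-N(r_1)=2$. Then $e^{5N(0)}\lesssim r_1^{-1/2}$. For $|t|\le r\le r_1$, \eqref{m} and \eqref{eps2} yield
\[
|y(t,r)-y_h(r)|\le r^{1/2}\Big(m(r)+\frac{|\epsilon(r)|}{r}\Big)\lesssim d\Big(\frac r{r_1}\Big)^{1/2}.
\]
Taking the norm of $L^4((0,r_1),dr/r)$, we get $2^{1/4}\le(3/2)^{1/4}+Cd$, which is false for small $c_1$. Thus $N(0)\le2$. Now \eqref{eps2} and \eqref{eps} show that
\begin{align}\label{inner}
\|w_r(t_0)-Q_h'\|_{L^2(0,1)}\lesssim d .
\end{align}

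\noindent{\bf Step 4:} The region $1\le r\le R$.
We return to the original time variable. Fix $\phi\in C_0^\infty(-1,1)$ with integral one, and put $\bar w(r)=\int\phi w\,dt$ and $\tilde w=w-\bar w$. By \eqref{eqb} and \eqref{osc}, for $|t|\le7$ and $\frac12\le r\le R+1$,
\[
\bar w''+r^{-4}\bar w^5=O(Z),\qquad\tilde w=O(Z),\qquad\tilde w_{tt}-\tilde w_{rr}=O(Z+|w_t|).
\]
Multiplying the last equation by $\zeta^2\tilde w$, with a cut-off function $\zeta$, we bound $\tilde w_r$ in $L^2_{t,r}$ by $Cd$ on a slightly smaller rectangle. The energy inequality for a localization of $\tilde w$ then gives
\begin{align}\label{tilde}
\sup_{0\le t\le1}\|(w_t,\tilde w_r)(t)\|_{L^2(1,R)}\lesssim d .
\end{align}
Next, let $\bar\epsilon=\bar w-Q_h$. By \eqref{inner} and the equation for $\bar w$, both $\bar\epsilon$ and $\bar\epsilon''$ are $O(d)$ in $L^2(\frac12,1)$. Hence $|\bar\epsilon(1)|+|\bar\epsilon'(1)|\lesssim d$. Put
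\[
\omega(r)=d+\sup_{1\le\sigma\le r}\sigma^{-1/2}|\bar\epsilon'(\sigma)| .
\]
Then $|\bar\epsilon(r)|\lesssim r^{3/2}\omega(r)$, and integrating the equation for $\bar\epsilon$ we obtain
\[
\omega(r)\lesssim d+\int_1^r\big(y_h^4+\sigma^4\omega^4\big)\,\omega\,\frac{d\sigma}{\sigma}.
\]
As long as $\sigma\omega(\sigma)\le1$ on $[1,r]$, the Gronwall inequality gives $\omega(r)\lesssim d$. Since $Rd\le c_1$, a continuity argument extends this bound up to $r=R$. Therefore $\|\bar\epsilon'\|_{L^2(1,R)}\lesssim Rd$. Together with \eqref{inner} and \eqref{tilde}, this proves \eqref{key1} and \eqref{key2}.
\end{proof}

\subsection{The limit of the energy}
\begin{proposition}\label{prop_lim}
If a global solution of \eqref{nldw} does not decay, then $E(t)\to E_*$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_neg}, $\int_0^\infty\|w_t\|^2dt<\infty$. Hence $\tilde w=w-w(0)$ satisfies $\|\tilde w(t)\|=o(t^{1/2})$. Moreover, there are integers $j\to\infty$ such that $jd_j^2\to0$, where $d_j^2=\int_{j-9}^{j+9}\|w_t\|^2dt$.

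Put $R=j^{1/2}$. Let $\zeta$ be a cut-off function supported in $\{|t-j|\le2,\ r\ge R/2\}$, equal to one on $[j,j+1]\times[R,\infty)$, with $|\zeta_t|+R|\zeta_r|\lesssim1$. Multiplying the equation by $\zeta^2\tilde w$, we have
\[
\iint\zeta^2w_r\tilde w_r=\iint\big(\zeta^2w_t^2+(2\zeta\zeta_t-\zeta^2)w_t\tilde w-2\zeta\zeta_rw_r\tilde w+\zeta^2f\tilde w\big).
\]
Here $\|\tilde w\|=o(R)$, $d_jR\to0$, $\|w_r(0)\|_{L^2(R/2,\infty)}\to0$, and $|f\tilde w|\lesssim r^{-4}(\tilde w^6+w(0)^6)$. By Lemma \ref{lem_gn}, the right-hand side is $o(1)(1+\iint\zeta^2w_r^2)$. Hence $\iint\zeta^2w_r^2\to0$.

We apply Proposition \ref{prop_key} with radius $2R$. It provides good times $t_j\in[j,j+1]$ and numbers $h_j$ such that
\[
\|w_t(t_j)\|+\|w_r(t_j)-Q_{h_j}'\|_{L^2(0,2R)}+\|w_r(t_j)\|_{L^2(R,\infty)}\to0 .
\]
In particular $\|Q_{h_j}'\|_{L^2(R,2R)}\to0$, so along a subsequence $h_j^2R$ tends to $0$ or to $\infty$. In the first case $\|\vec w(t_j)\|_\cH\to0$. Since the energy is nonincreasing and is coercive near zero, the solution decays. In the second case $\|\vec w(t_j)-\vec Q_{h_j}\|_\cH\to0$, and hence $E(t)\to E_*$.
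\end{proof}

\section{Asymptotic behavior of the global solution}
\subsection{Approximation by a Neumann problem}
We fix $\gamma>1/2$ and put
\[
\nu=\bar\gamma-\frac12\in\Big(0,\frac32\Big],\qquad\beta=\frac{9}{10}\nu,\qquad\beta_0=\frac{19}{20}\nu .
\]
Note that $\beta<\beta_0<\nu<\frac98\beta$. For a small parameter $\eta>0$ and for $L\ge1/\eta$, we define functions of $t$ by
\[
\ell=(L^2+t)^{1/2},\qquad s=\ell/L,\qquad\theta=\eta^{1/2}s^{-\beta/2},\qquad\rho=\theta\ell .
\]
The radius $\rho$ is large and increasing, and it is small compared with the diffusion length $\ell$.

Let $\chi_0$ be smooth and nondecreasing, with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. With $\chi(t,r)=\chi_0(r/\rho(t))$, we remove the core of the solution by setting
\begin{align}\label{v}
v=\chi w+\int_r^\infty\chi_rw\,dr',\qquad\text{so that}\qquad
v_r=\chi w_r,\quad v_t=\chi w_t+\int_r^\infty(\chi_rw_t-\chi_tw_r)\,dr' .
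\end{align}
Thus $v=w$ for $r\ge2\rho$, and $v$ is independent of $r$ for $r\le\rho$. We extend $v$ to an even function on $\R$. Then $\cL v=F$, where $F$ is even and
\begin{align}\label{F}
F=\chi f+2\chi_tw_t-2\chi_rw_r+\int_r^\infty\big(\chi_rf+2\chi_{tr}w_t-(\chi_{tt}+\chi_t+\chi_{rr})w_r\big)\,dr'\qquad(r>0).
\end{align}
Indeed, both sides have the same $r$-derivative $\cL(\chi w_r)$, and both equal $f$ for $r>2\rho$. We write $v=v^0+v^1$, where $v^0$ is the free solution with the same data as $v$ at $t=0$, and
\[
v^1(t)=\int_0^t\cD(t-\tau)F(\tau)\,d\tau .
\]

We make the following assumptions, where $0\le T\le\infty$.
\begin{itemize}
\item[(H1)] The solution exists on $[-10,T+8]$, and $E_*\le E\le E_*+\eta^2$ there.
\item[(H2)] $\|(w_t,w_r,w/r)(t)\|_{L^2(\rho(0)/4,\infty)}\le\eta^{2/3}$ for $-1\le t\le0$.
\item[(H3)] $\|v^0_r(t)\|+\ell^{-1/2}|v^0(t,0)|\le\eta s^{-\beta_0}$ for all $t\ge0$.
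\end{itemize}
We put $\delta(t)=(E(t)-E_*)^{1/2}$. In Sections 3.1 and 3.2, the constants and the required smallness of $\eta$ depend only on $\gamma$.

\begin{proposition}\label{prop_out}
Assume {\rm(H1)--(H3)} with $\eta$ sufficiently small. Then for $0\le t\le T$ we have
\begin{align}
\label{out1}&\sup_{r\ge2\rho}|y(t,r)|\le\theta,\qquad\delta(t)\lesssim\theta^2,\\
\label{out2}&\|v^1(t)\|_{L^\infty}\lesssim\eta^{9/8}L^{1/2}\big(s^{\frac12-\frac98\beta}+s^{-1}\big).
\end{align}
If $T=\infty$ and $\gamma\ge2$, then $F\in L^1((0,\infty)\times\R)$, and $M_1=\iint F$ satisfies
\[
\|v^1(t)-M_1G(t)\|_{L^\infty}=o(t^{-1/2}).
\]
\end{proposition}
\begin{proof}
By (H2), the first inequality in \eqref{out1} holds strictly on $[-1,0]$. We assume that it holds on $[-1,T']$ for some finite $T'\le T$, and we shall improve it. For $0\le t\le T'$ we put
\[
d(t)^2=\int_{t-10}^{t+8}\|w_t\|^2d\tau,\qquad a(t)^2=\int_{t-1}^t\|v_r\|^2d\tau,\qquad J=\ell d+a+\theta^4 .
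\]

\noindent{\bf Step 1:} We claim that
\begin{align}
\label{bc}\|(w_t,w_r)(t)\|_{L^2(\rho,2\rho)}+\sup_{r\ge\rho}|y(t,r)|^5&\lesssim\theta J,\\
\label{loj}\delta(t)&\lesssim\theta J+a .
\end{align}
In this step $\rho,\theta,d,a$ are evaluated at $t$, and $c>0$ is a small absolute constant.

\noindent{\bf Case 1:} $\rho d\le c$.
Proposition \ref{prop_key} with $R=2\rho$ provides a good time $t'\in[t-1,t]$ with $\|v_r(t')\|\le2a$, and a corresponding $h$. Since $\rho(t')\le\rho$, we have $\|w_r(t')\|_{L^2(2\rho,\infty)}\le2a$, and \eqref{key1} gives $|y_h(2\rho)|\lesssim\theta+\rho d$.

Suppose first that $h^2\rho\ge1$. Then \eqref{Q} implies
\[
\|Q_h'\|_{L^2(\rho,\infty)}\lesssim(h^2\rho)^{-5/2}\lesssim|y_h(2\rho)|^5\lesssim\theta^5+\rho d\le\theta J .
\]
By \eqref{key2}, the first term of \eqref{bc} is $O(\theta J)$. By \eqref{conv} and \eqref{key1},
\[
\delta(t)\le\delta(t')\le\|\vec w(t')-\vec Q_h\|_\cH\lesssim\theta J+a .
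\]

Suppose next that $h^2\rho<1$. Then $\|Q_h'\|_{L^2(0,2\rho)}\lesssim|y_h(2\rho)|\lesssim\theta+\rho d$, and hence
\[
(2E_*)^{1/2}\le\|\vec w(t')\|_\cH\lesssim\theta+\rho d+a .
\]
This forces $a\gtrsim1$, so \eqref{loj} is trivial. By \eqref{key2}, the first term of \eqref{bc} is $O(\rho d+\theta)=O(\theta J)$.

In both situations $\|w_r(t)\|_{L^2(\rho,2\rho)}\lesssim\theta+\rho d$. Hence $\sup_{r\ge\rho}|y(t,r)|^5\lesssim(\theta+\rho d)^5\lesssim\theta J$.

\noindent{\bf Case 2:} $\rho d>c$.
Then $\theta J\gtrsim1$, so it suffices to bound the left-hand side of \eqref{bc} by a constant. This follows from (H1) and Lemma \ref{lem_loc}, once we find $t_1\in[t-\rho^2-1,t]$ such that
\[
\|(w_t,w_r,w/r)(t_1)\|_{L^2(\rho/2,4\rho)}\lesssim\eta^{1/2}.
\]
If $t\le\rho^2$, we take $t_1=0$ and use (H2). Otherwise, (H1) gives $t''\in[t-\rho^2,t]$ with $\rho\,d(t'')\le5\eta$. Let $t_1\in[t''-1,t'']$ be a good time for Proposition \ref{prop_key} with $R=4\rho$. As before, $|y_h(2\rho)|\lesssim\eta^{1/2}$. Since $|Q_h'|\le|U_h|\le4|U_h(2\rho)|$ for $r\ge\rho/2$, the required bound follows from \eqref{key1}.

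\noindent{\bf Step 2:} Weighted integral estimates.
We have $|f|=r^{-3/2}|y|^5$, $|\chi_t|\lesssim\ell^{-2}\le\rho^{-2}$, and the corresponding bounds for the other derivatives of $\chi$. Thus \eqref{F} and \eqref{bc} give
\begin{align}\label{Fest}
\|F\|_{L^1}+\rho^{1/2}\|F\|\lesssim\rho^{-1/2}\theta J=\ell^{-1/2}\theta^{1/2}J .
\end{align}
For functions of $t$ we use the norm $\|g\|_*^2=\int_0^{T'}\theta^{-4}\ell^{-2}g^2\,dt$. By \eqref{lin1} and \eqref{Fest},
\[
\|v^1_r(t)\|\lesssim\eta^{1/4}\int_0^t(t-\tau)^{-3/4}\ell(\tau)^{-1/2}J(\tau)\,d\tau .
\]
We substitute $\ell(\tau)^2=\sigma\ell(t)^2$ and apply the Minkowski inequality. Since $\beta<3/2$,
\[
\int_0^1(1-\sigma)^{-3/4}\sigma^{-1/4-\beta/2}\,d\sigma<\infty ,
\]
and the $\|\cdot\|_*$-norm of $\|v_r^1(t)\|$ is $O(\eta^{1/4}\|J\|_*)$. By (H3) and $\beta_0>\beta$, that of $\|v^0_r(t)\|$ is $O(1)$. The interval $[-1,0]$ is controlled by (H2) and $L\ge1/\eta$. Therefore
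\begin{align}\label{aest}
\|a\|_*\lesssim1+\eta^{1/4}\|J\|_* .
\end{align}

Next, put $D(t)=\int_{t-10}^{t+8}\delta^2d\tau$. Then $D'=-d^2$ and $0\le D(t)\le18\,\delta(t-10)^2$. Since $(\theta^{-4})'=\beta\theta^{-4}\ell^{-2}$, an integration by parts gives
\[
\|\ell d\|_*^2=\int_0^{T'}\theta^{-4}d^2\,dt\le\eta^{-2}D(0)+\beta\int_0^{T'}\theta^{-4}\ell^{-2}D\,dt\lesssim1+\|\delta\|_*^2 .
\]
Combining this with \eqref{loj} and \eqref{aest}, we obtain $\|J\|_*\lesssim1+\eta^{1/4}\|J\|_*$. Hence
\begin{align}\label{Jest}
\|J\|_*+\|\delta\|_*\lesssim1 .
\end{align}
Since $\delta$ is nonincreasing, this implies $\delta(t)\lesssim\theta^2$ for $t\ge L^2$. For $t\le L^2$ the same bound follows from (H1).

\noindent{\bf Step 3:} Pointwise estimates.
On a time interval where $\ell$ varies by at most a factor $2$, \eqref{Jest} says that $\|J\|_{L^2_t}\lesssim\ell\theta^2$. By \eqref{Fest}, on such an interval we have
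\begin{align}\label{block}
\int\|F\|_{L^1}d\tau\lesssim\ell^{3/2}\theta^{5/2},\qquad\Big(\int\|F\|_{L^{4/3}}^2d\tau\Big)^{1/2}\lesssim\ell^{1/4}\theta^{9/4}.
\end{align}
We split the integral defining $v^1(t)$. Where $\ell(\tau)\ge\ell(t)/2$, we use \eqref{lin1} with $p=4/3$ and the Schwarz inequality. This part is $O(\ell^{1/2}\theta^{9/4})$. Where $\ell(\tau)<\ell(t)/2$, we use \eqref{lin1} with $p=1$. This part is bounded by
\[
C\eta^{5/4}L^{1/2}s^{-1}\sum_{1\le2^k\le s}2^{k(\frac32-\frac54\beta)}
\lesssim\eta^{5/4}L^{1/2}\big(s^{\frac12-\frac98\beta}+s^{-1}\big).
\]
This proves \eqref{out2} on $[0,T']$. In particular $\|v^1\|_{L^\infty}\lesssim\ell^{1/2}\theta^2$. By (H3), for $r\ge2\rho$,
\[
|y(t,r)|\le r^{-1/2}\big(|v^0(t,0)|+\|v^1\|_{L^\infty}\big)+\|v^0_r\|\lesssim\theta^{3/2}.
\]
This improves the assumption when $\eta$ is small. By continuity, all the estimates hold on $[0,T]$.

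Finally, let $T=\infty$ and $\gamma\ge2$. Then $\frac98\beta>\frac32$, and \eqref{block} shows that $F\in L^1$. The part of $v^1$ with $\ell(\tau)\ge\ell(t)/2$ is $o(t^{-1/2})$. For each fixed $\tau$, \eqref{lin2} gives
\[
t^{1/2}\Big\|\cD(t-\tau)F(\tau)-G(t)\int_\R F(\tau)\,dr\Big\|_{L^\infty}\to0 .
\]
The last assertion follows from \eqref{lin1} and dominated convergence.
\end{proof}

\subsection{Determination of the scale}
We now pass from information at the radius $\rho$ to information on the core, at every time. The reason behind the next lemma is that $Q_{1/\mu}(r)\to\sqrt3\mu$ as $r\to\infty$.

\begin{lemma}\label{lem_core}
Let $w$ be a solution on $[t_1,t]$ with $E_*\le E\le E_*+\delta_1^2$. Let $R\ge2$ and $|\mu|\ge R^{-6}$. Assume either that $t-t_1\ge20R^2$, or that $\|\vec w(t_1)-\vec Q_h\|_\cH\le\delta_1$ for some $h$. If $\kappa>0$ is sufficiently small and
\[
\delta_1R^{1/2}+R^{-1/2}\|w(t)-\sqrt3\mu\|_{L^2(R/2,R)}\le\kappa|\mu|,\qquad
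\sup_{\sigma\ge R}\sigma^{-1}\|w(t)\|_{L^2(\sigma/2,\sigma)}\le\kappa,
\]
then $\|\vec w(t)-\vec Q_{1/\mu}\|_\cH\lesssim\kappa^{1/4}$.
\end{lemma}
\begin{proof}
We may assume that $\mu>0$. The hypotheses imply $\mu\lesssim\kappa R^{1/2}$ and $\delta_1(1+1/\mu)\lesssim\kappa$. Put $\sigma_k=2^{-k}R$, and let $n\ge0$ be the last index with $\sigma_n\ge\mu^2$. Then $n\lesssim\log R$.

\noindent{\bf Step 1:} For $0\le k\le n$ there are $h_k$ and $t_k'\in[t_1,t]$ such that $t-t_k'\le20\max\{\sigma_k,\sigma_k^2\}$ and
\begin{align}\label{tk}
\|w_t(t_k')\|+\|w_r(t_k')-Q_{h_k}'\|_{L^2(0,\sigma_k)}\lesssim\delta_1(1+\sigma_k^{-1/2}).
\end{align}
Indeed, if $t-t_1<20\max\{\sigma_k,\sigma_k^2\}$, we take $t_k'=t_1$. Otherwise we apply Proposition \ref{prop_key} as follows. When $\sigma_k\le1$, we rescale $[t-18\sigma_k,t]$ to $[-9,9]$; then $d\le\delta_1\sigma_k^{-1/2}$, and we use the radius $1$. When $\sigma_k>1$, we choose a subinterval of $[t-20\sigma_k^2,t]$ of length $18$ on which $d\lesssim\delta_1/\sigma_k$, and we use the radius $\sigma_k$.

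Since $\|w(t)-w(t_k')\|\le\delta_1(t-t_k')^{1/2}$, it follows from \eqref{tk} that
\begin{align}\label{L2k}
\|w(t)-Q_{h_k}\|_{L^2(0,\sigma_k)}\lesssim\delta_1(\sigma_k+\sigma_k^{1/2}).
\end{align}

\noindent{\bf Step 2:} We use the following fact. If $0<\mu'\le2\sigma^{1/2}$ and $\omega/\mu'$ is small, then
\begin{align}\label{geo}
\|Q_h-Q_{1/\mu'}\|_{L^2(\sigma/2,\sigma)}\le\omega\sigma^{1/2}\quad\Longrightarrow\quad h>0,\ \ |h^{-1}-\mu'|\lesssim\omega .
\end{align}
To see this, we reduce to $\sigma=1$ by scaling. There are two points, one in $[\frac12,\frac23]$ and one in $[\frac56,1]$, at which $|Q_h-Q_{1/\mu'}|\lesssim\omega$. At these points $Q_{1/\mu'}$ is comparable to $\mu'$. Hence $h>0$ and $|Q_h^{-2}-Q_{1/\mu'}^{-2}|\lesssim\omega\mu'^{-3}$ there. The second formula in \eqref{Q} gives a linear system for $h^{-2}$ and $h^2$, and solving it we get $|h^2-\mu'^{-2}|\lesssim\omega\mu'^{-3}$. This proves \eqref{geo}.

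On $(R/2,R)$ we have $|Q_{1/\mu}-\sqrt3\mu|\lesssim\mu^5R^{-2}\lesssim\kappa\mu$. Hence \eqref{L2k} and \eqref{geo} give $|h_0^{-1}-\mu|\lesssim\kappa\mu$. They also give
\[
|h_{k+1}^{-1}-h_k^{-1}|\lesssim\delta_1(1+\sigma_k^{1/2})\qquad\text{as long as }\ \frac\mu2\le h_k^{-1}\le2\mu .
\]
The sum of the right-hand sides is $O(\delta_1(\log R+R^{1/2}))=O(\kappa\mu)$. By induction, $|h_k^{-1}-\mu|\lesssim\kappa\mu$ for all $0\le k\le n$. In particular $\|Q_{h_k}'-Q_{1/\mu}'\|\lesssim\kappa$.

\noindent{\bf Step 3:} Put $\epsilon=w(t)-Q_{1/\mu}$. We show that
\begin{align}\label{mass}
\sigma_k^{-1}\|\epsilon\|_{L^2(\sigma_k/2,\sigma_k)}\lesssim\kappa^{1/4}\qquad\text{for all }k\in\mathbb Z .
\end{align}
For $k\le0$ this follows from the hypotheses, and for $0\le k\le n$ from \eqref{L2k} and Step 2. Since $\|\epsilon\|_{L^2(0,\mu^2)}\lesssim\kappa\mu^2$, it also holds whenever $\sigma_*/2\le\sigma_k\le\mu^2$, where $\sigma_*=\kappa^{1/2}\mu^2$. For the remaining $k$, we note from \eqref{tk} that
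\[
\|(w_t,w_r,w/r)(t_n')\|_{L^2(0,\sigma_*)}\lesssim\kappa^{1/4},\qquad
\frac1{\sigma_*}\int_{t_n'}^t\|w_t\|\,d\tau\lesssim\frac{\delta_1(\mu+\mu^2)}{\sigma_*}\lesssim\kappa^{1/2}.
\]
Lemma \ref{lem_loc} gives $\|w(t)/r\|_{L^2(0,\sigma_*/2)}\lesssim\kappa^{1/4}$, and \eqref{mass} follows.

By \eqref{mass}, Lemma \ref{lem_gn} on each dyadic interval, and the Hardy inequality,
\[
\int r^{-4}Q_{1/\mu}^4\epsilon^2\,dr\lesssim\kappa^{1/2},\qquad\int r^{-4}\epsilon^6\,dr\lesssim\kappa\|\epsilon'\|^2 .
\]
The conclusion now follows from \eqref{conv}.
\end{proof}

\begin{corollary}\label{cor_core}
Assume {\rm(H1)--(H3)}, and let $0\le t\le T$. If $t\le L^2$, assume also that $\|\vec w(0)-\vec Q_1\|_\cH\le\eta$. Let $\kappa\ge\theta(t)$ be sufficiently small, and suppose that, at time $t$,
\begin{align}\label{match}
\sup_{2\rho\le r\le4\rho}|w(t,r)-\sqrt3\mu|+\rho^{1/2}\theta^2\le\kappa|\mu| .
\end{align}
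Then $\|\vec w(t')-\vec Q_{1/\mu}\|_\cH\lesssim\kappa^{1/4}$ for $t\le t'\le t+8$.
\end{corollary}
\begin{proof}
We apply Lemma \ref{lem_core} at time $t'$, with $R=4\rho(t)$, $\delta_1=C\theta(t)^2$, and $C\kappa$ in place of $\kappa$. We take $t_1=0$ if $t\le L^2$. Otherwise we take $t_1=t/2$, noting that $20R^2\le640\eta t\le t/2$. Since $\theta\rho^3=\eta^2L^3s^{3-2\beta}\ge1$, \eqref{match} gives $|\mu|\ge\theta^2\ge R^{-6}$. The other hypotheses follow from \eqref{out1}, \eqref{match} and $\|w(t')-w(t)\|\le3\delta_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_asy}}
Fix $\eta$ as in Proposition \ref{prop_out}. By Proposition \ref{prop_lim}, there is $t_0\ge10$ such that $E_*\le E(t)\le E_*+\eta^2$ for $t\ge t_0-10$.

Let $V$ be the solution of $\cL V=0$ on $\R$ with data $(|r|u_0,|r|u_1)$, and let $g=w-V$, extended evenly. For $0\le t\le t_0$ and $|r|>t+1$, the function $g$ coincides with the solution having zero data and source $f\mathbf 1_{|r|>1}$. This source is bounded by $C\langle r\rangle^{-3/2}$. Since $\cD(t)$ and $\partial_t\cD(t)$ are convolutions with finite measures, $g(t_0)$ and $g_t(t_0)$ belong to $L^1$.

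We now translate $t_0$ to $0$ in $w$. Then (H1) holds with $T=\infty$, and (H2) holds for large $L$. Let us verify (H3) for large $L$; in this paragraph $o(1)$ refers to $L\to\infty$. By \eqref{v},
\[
\|v_r(0)\|+\|v_t(0)\|+L^{-1/2}|v(0,0)|=o(1).
\]
Thus \eqref{lin3} gives (H3) for $t\le L^2$. Next, $v-w$ and $v_t-w_t$ are supported in $|r|\le2\rho$. At $t=0$ their $L^1$-norms are $o(L^{3/2})$, because $w(0,r)=o(r^{1/2})$ as $r\to\infty$. Hence
\begin{align}\label{v0}
v^0(t)=V(t_0+t)+V^1(t),
\end{align}
where $V^1$ is a free solution whose data have bounded energy and $L^1$-norm $o(L^{3/2})$. By \eqref{lin2} and \eqref{lin4}, for $t\ge L^2$ the left-hand side of (H3) is bounded by
\[
Ct^{-\nu/2}\log t+Ct^{-1}+o(L^{3/2})\,t^{-3/4}=o(1)\,s^{-\beta_0}.
\]
This proves (H3). From now on $L$ is fixed.

\noindent{\bf Proof of (i).}
By \eqref{v0} and \eqref{lin2}, there is $M_0\in\R$ such that
\[
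v^0(t)=\cG(t_0+t)\varphi+M_0G(t_0+t)+o(t^{-1/2})
\]
uniformly in $r$. If $\gamma<2$, then \eqref{out2} and $\frac98\beta>\nu$ show that $v^1=o(t^{(1-\gamma)/2})$, and we take $M=M_0$. If $\gamma\ge2$, we take $M=M_0+M_1$. In both cases, in the original time variable,
\begin{align}\label{vTheta}
\|v(t)-\Theta(t)\|_{L^\infty}=o\big(t^{\frac{1-\bar\gamma}2}\big).
\end{align}
Since $v=w$ for $r\ge2\rho$, and $\rho$ is comparable to $t^{1/2-\beta/4}$, assertion (i) holds with $\varsigma=\beta/5$.

\noindent{\bf Proof of (ii).}
By \eqref{data}, for large $t$ and $|r|\le t^{1/2}$ we have
\begin{align}\label{Thetader}
t^{1/2}|\Theta_r(t,r)|+t|\Theta_t(t,r)|\lesssim t^{\frac{1-\bar\gamma}{2}}\log t .
\end{align}
Moreover, $\rho^{1/2}\theta^2=O(t^{\frac14-\frac58\beta})=o(t^{\frac{1-\bar\gamma}2})$. Together with \eqref{vTheta} and \eqref{nondeg}, these bounds give \eqref{match} with $\mu=\Theta(t,0)/\sqrt3$ and $\kappa=o(1)$. Corollary \ref{cor_core} proves (ii).

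\noindent{\bf Proof of (iii).}
Now $|h(t)|\to\infty$. By \eqref{Thetader}, $h(\tau)/h(t)\to1$ uniformly for $|\tau-t|\le2$. By (ii), $|w|\lesssim r^{1/2}$ for all times. Fix a large $t$, and put $h=h(t)$ and $z=u-U_h$. Both $w$ and $Q_h$ vanish at $r=0$ and satisfy
\[
\Big(\partial_t-\partial_r+\frac12\Big)\Big(\partial_t+\partial_r+\frac12\Big)w=r^{-4}w^5+\frac w4 .
\]
We integrate the first factor along incoming characteristics from time zero, and the second along outgoing characteristics from the axis. Because of the exponential weight, the data, the term $w/4$ and the region $r\ge1$ contribute $O(1)$ to $z$. Therefore
\[
\|z(t)\|_{L^\infty}\lesssim1+\int_0^1r\sup_{t-2\le\tau\le t}\big(U_h^4|z|+|z|^5\big)(\tau,r)\,dr .
\]
Let $B=\sup_{t-2\le\tau\le t}\|z(\tau)\|_{L^\infty}$. By (ii), $|z|\le\min\{B,\kappa r^{-1/2}\}$ on this time interval, with $\kappa=o(1)$. Hence the integral is $O(\kappa|h|+\kappa^4B)$. It follows that the locally bounded function $k(t)=\|u(t)-U_{h(t)}\|_{L^\infty}/|h(t)|$ satisfies
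\[
k(t)\le o(1)\Big(1+\sup_{[t-2,t]}k\Big).
\]
Consequently $k$ is bounded, and then $k(t)\to0$. \qed

\section{Existence of non-decaying global solutions}
In this section we prove Theorem \ref{thm_ex}.

\subsection{Choice of the amplitude}
We use the potential well of Payne and Sattinger \cite{PS}. We have $\|Q_1'\|^2=\int r^{-4}Q_1^6\,dr=3E_*$. By the sharp Sobolev inequality, $\|w_r\|^2=3E_*$ implies $E\ge E_*$. Hence the disjoint open sets
\[
\mathcal O_\pm=\big\{\vec w\,;\ E<E_*,\ \pm(\|w_r\|^2-3E_*)>0\big\}
\]
are forward invariant, and their union is $\{E<E_*\}$.

Let $g(r)=Q_1(r)\psi(r/L)$. Then $g=Q_1$ on $[0,L]$ and $\|g'\|_{L^2(L,\infty)}\lesssim L^{-1/2}$. For $\alpha$ near $1$, the data $(\alpha g,0)$ therefore satisfy
\[
\|\alpha g'\|^2=3\alpha^2E_*+O(L^{-1}),\qquad E=\frac{E_*}{2}(3\alpha^2-\alpha^6)+O(L^{-1}).
\]
The function $3\alpha^2-\alpha^6$ has a nondegenerate maximum equal to $2$ at $\alpha=1$. Hence, if $C_1$ is large, the data with $\alpha_\pm=1\pm C_1L^{-1/2}$ belong to $\mathcal O_\pm$.

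The sets of $\alpha\in[\alpha_-,\alpha_+]$ for which the solution enters $\mathcal O_+$ and $\mathcal O_-$, respectively, are relatively open, disjoint and nonempty. By connectedness, there is $\alpha$ for which
\begin{align}\label{above}
E(t)\ge E_*\qquad\text{on the whole maximal interval }[0,T^*).
\end{align}
We fix this $\alpha$. It remains to show that $T^*=\infty$ and that \eqref{nondeg} holds.

\subsection{Proof of Theorem \ref{thm_ex}}
We take $\eta=C_2L^{-1/2}$ with $C_2$ large, and then $L$ large. By the local theory, the solution exists on $[-10,20]$ and satisfies $\|\vec w(t)-\vec Q_1\|_\cH\lesssim L^{-1/2}$ there. By \eqref{conv} and \eqref{above}, (H1) holds for every $T<T^*-8$. Put $\rho_0=\rho(0)=C_2^{1/2}L^{3/4}$. Then $\|(Q_1',Q_1/r)\|_{L^2(\rho_0/4,\infty)}\lesssim\rho_0^{-1/2}\le\eta^{3/4}$, so (H2) holds.

Since $Q_1=\sqrt3+O(r^{-2})$ and $2\rho_0\le L$, \eqref{v} gives
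\[
\|v_r(0)\|+\|v_t(0)\|\lesssim L^{-1/2},\qquad|v(0,0)|\lesssim1,\qquad
\big\|v(0)+v_t(0)-\sqrt3\alpha\,\psi(\cdot/L)\big\|_{L^1}\lesssim L^{-1/2},
\]
with constants independent of $C_2\ge1$. We apply \eqref{lin3} for $t\le L^2$. For $t\ge L^2$ we apply \eqref{lin2}, and \eqref{lin4} with $\psi$ in place of $\varphi$. After scaling, we find that the left-hand side of (H3) is $O(L^{-1/2}s^{-\beta_0})$. Thus (H3) holds if $C_2$ is large.

By \eqref{lin2} again, for $t\ge1$,
\[
v^0(t,0)=\sqrt3\alpha\,\big(\cG(t/L^2)\psi\big)(0)+O(L^{-1/2}t^{-1/2}).
\]
The assumptions on $\psi$ give $(\cG(t/L^2)\psi)(0)\gtrsim s^{1-\bar\gamma}$, and we have $t^{-1/2}\lesssim s^{-1}$. Hence, for large $L$,
\begin{align}\label{lower}
\mu(t):=v^0(t,0)/\sqrt3\gtrsim s^{1-\bar\gamma}=s^{\frac12-\nu}\qquad(t\ge1).
\end{align}
On the other hand, by (H3) and \eqref{out2}, for $1\le t<T^*-8$,
\begin{align}\label{err}
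\sup_{r\le4\rho}|v(t,r)-\sqrt3\mu(t)|+\rho^{1/2}\theta^2\lesssim\eta^{9/8}L^{1/2}s^{\frac12-\nu}\lesssim\eta^{1/8}\mu(t).
\end{align}
Corollary \ref{cor_core} yields
\[
\|\vec w(t+8)-\vec Q_{1/\mu(t)}\|_\cH\lesssim\eta^{1/32}\qquad(1\le t<T^*-8).
\]
For large $L$ the left-hand side is smaller than the constant $c_0$ of Section 1.2. If $T^*$ were finite, $\mu(t)$ would remain in a compact subset of $(0,\infty)$, and the local theory would extend the solution beyond $T^*$. Therefore $T^*=\infty$. By \eqref{above}, the solution does not decay.

The data satisfy \eqref{data}, so Theorem \ref{thm_asy} applies. The proof of \eqref{vTheta} is valid with $t_0=0$ and the present $\eta$ and $L$. Thus \eqref{vTheta}, \eqref{lower} and \eqref{err} imply \eqref{nondeg}. When $\psi$ has compact support, \eqref{nondeg} means that $M_\infty\ne0$, and the last assertion follows from Corollary \ref{cor_fk}. \qed

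\appendix
\section{Some auxiliary estimates}

\begin{lemma}\label{lem_gn}
Let $S$ be an interval of length at least $R/2$, and let $|\zeta|\le1$ and $|\zeta'|\lesssim1/R$ on $S$. Then
\[
\int_S\zeta^2g^6\,dr\lesssim\|g\|_{L^2(S)}^4\big(\|\zeta g'\|_{L^2(S)}^2+R^{-2}\|g\|_{L^2(S)}^2\big).
\]
\end{lemma}
\begin{proof}
With all norms taken on $S$, the left-hand side is at most $\|g\|^2\|\zeta g^2\|_{L^\infty}^2$. The fundamental theorem of calculus gives $\|\zeta g^2\|_{L^\infty}\lesssim\|g\|\,\|\zeta g'\|+R^{-1}\|g\|^2$.
\end{proof}

\begin{lemma}[Local energy estimate]\label{lem_loc}
Let $(\Omega,\Omega')$ be either $((R/2,4R),(R,2R))$ or $((0,4R),(0,2R))$, where $R>0$. Let $w$ be a solution on $[t_1,t_2]$. If
\[
\kappa:=\|(w_t,w_r,w/r)(t_1)\|_{L^2(\Omega)}+\frac1R\int_{t_1}^{t_2}\|w_t\|\,dt
\]
is smaller than an absolute constant, then $\|(w_t,w_r,w/r)(t_2)\|_{L^2(\Omega')}\lesssim\kappa$.
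\end{lemma}
\begin{proof}
On $[t_1,t_2]$ we have $\|w(t)\|_{L^2(\Omega)}\lesssim\kappa R$. Let $0\le\zeta\le1$ be supported in $\overline\Omega$ and equal to one on $\Omega'$, with $|\zeta'|\lesssim1/R$. Put $X(t)=\|\zeta(w_t,w_r)(t)\|$. We use Lemma \ref{lem_gn} on $(R/2,4R)$ and, in the second case, the Sobolev inequality on $(0,R/2)$. They give
\[
\int\zeta^2r^{-4}w^6\,dr\lesssim\kappa^4(X^2+\kappa^2)+X^6 .
\]
The energy with the weight $\zeta^2$ has time derivative at most $CR^{-1}\|w_t\|X$. Hence
\[
X(t)^2\lesssim\kappa^2+\kappa\sup_{[t_1,t]}X+\kappa^4X(t)^2+X(t)^6 ,
\]
and a continuity argument gives $X\lesssim\kappa$. The bound for $w/r$ follows from the $L^2$-bound in the first case, and from the Hardy inequality in the second.
\end{proof}

The following linear estimates are of the type proved in \cite{Ma,MN,IIW}.

\begin{lemma}\label{lem_lin}
For $t>0$ and $1\le p\le2$,
\begin{align}\label{lin1}
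\|\partial_r\cD(t)g\|\lesssim\langle t\rangle^{-3/4}(\|g\|_{L^1}+\|g\|),\qquad
\|\cD(t)g\|_{L^\infty}\lesssim t^{-\frac1{2p}}\|g\|_{L^p}.
\end{align}
Let $\cL V=0$ on $\R$, with $N=\|V_r(0)\|+\|V_t(0)\|<\infty$. Put $\tilde V(t)=V(t)-\cG(t)(V(0)+V_t(0))$. Then
\begin{align}
\label{lin2}&t\|\tilde V_r(t)\|+t^{3/4}\|\tilde V(t)\|_{L^\infty}\lesssim N\qquad(t\ge1),\\
\label{lin3}&\|V_r(t)\|\lesssim N,\qquad\|V(t)-V(0)\|_{L^\infty}\lesssim Nt^{1/4}\qquad(t\ge0).
\end{align}
Finally, let $\varphi=\varphi_0+\varphi_1$, where $\varphi_1\in L^2$ and $|\varphi_0|+\langle r\rangle|\varphi_0'|+|\varphi_1|\lesssim\langle r\rangle^{1-\gamma}$. Then, with $\nu=\bar\gamma-\frac12$,
\begin{align}\label{lin4}
\|\partial_r\cG(t)\varphi\|+t^{-1/4}|\cG(t)\varphi(0)|\lesssim t^{-\nu/2}\log(2+t)\qquad(t\ge1).
\end{align}
\end{lemma}
\begin{proof}
We write $\hat V(t)=k_0\hat V(0)+k_1\hat V_t(0)$. The characteristic roots are $-\frac12\pm(\frac14-\xi^2)^{1/2}$. For $|\xi|\le1/4$ this gives
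\[
|k_0-e^{-t\xi^2}|\lesssim\xi^2e^{-t\xi^2/2},\qquad|k_1-e^{-t\xi^2}|\lesssim\xi^2e^{-t\xi^2/2}+e^{-t/2},
\]
while $|k_0|+|\xi k_1|\lesssim e^{-ct}$ for $|\xi|\ge1/4$. The first estimate in \eqref{lin1} and the estimate \eqref{lin2} follow from the Plancherel theorem and the Schwarz inequality.

The kernel of $\cD(t)$ is $\frac12e^{-t/2}I_0(\frac12\sqrt{t^2-r^2})\mathbf 1_{|r|<t}$, where $I_0$ is the modified Bessel function. It is nonnegative, has integral at most one, and is $O(t^{-1/2})$. This proves the second estimate in \eqref{lin1}. The energy identity gives $\|V_r(t)\|\lesssim N$ and $\|V(t)-V(0)\|\lesssim Nt^{1/2}$, and hence \eqref{lin3}.

The pointwise bound in \eqref{lin4} is immediate. For the other bound, we cut $\varphi$ smoothly at $|r|\sim t^{1/2}$. The inner part has $L^1$-norm $O(t^{1-\bar\gamma/2}\log(2+t))$. The outer part of $\varphi_0$ has $\dot H^1$-norm $O(t^{-\nu/2})$. The outer part of $\varphi_1$ has $L^2$-norm $O(t^{(1-\nu)/2})$; here we use $\varphi_1\in L^2$ if $\nu\le1$, and the pointwise bound if $\nu>1$. The usual estimates for $\cG(t)$ complete the proof.
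\end{proof}

The last lemma is Levine's concavity argument \cite{Le}, adapted to data which are not in $L^2$.

\begin{lemma}\label{lem_neg}
Every global solution of \eqref{nldw} satisfies $E(t)\ge0$.
\end{lemma}
\begin{proof}
Otherwise, after a translation in time, we may assume that $E(0)<0$. Let $\kappa>0$ be small, and choose $g$ with $g(0)=0$ and $\|g'\|\le\kappa$ such that $w(0)-g$ has compact support. Put
\[
I=\frac12\|w-g\|^2,\qquad\Pi=\int r^{-4}w^6\,dr=3\|\vec w\|_\cH^2-6E .
\]
We have $|\int w_rg'|\le\kappa(1+\|w_r\|^2)$ and $|\int fg|\lesssim\kappa(1+\Pi)$. Hence, for small $\kappa$,
\begin{align*}
I''+I'&=\|w_t\|^2-\|w_r\|^2+\Pi+\int(w_rg'-fg)\,dr\ge\|w_t\|^2-2\|w_r\|^2+\frac23\Pi-C\kappa\\
&\ge3\|w_t\|^2+4\int_0^t\|w_t\|^2d\tau+|E(0)| .
\end{align*}
Thus $K=I+\int_0^tI\,d\tau$ satisfies $K'\to\infty$. By the Schwarz inequality,
\[
(K'-I(0))^2\le2K\Big(\|w_t\|^2+\int_0^t\|w_t\|^2d\tau\Big)\le\frac23KK'' .
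\]
Hence $KK''\ge\frac54(K')^2$ for large $t$. Then $K^{-1/4}$ is positive, concave and strictly decreasing on a half-line, which is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BRS} N. Burq, G. Raugel, W. Schlag, Long time dynamics for damped Klein--Gordon equations, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 1447--1498.
\bibitem{CMR} C. Collot, F. Merle, P. Rapha\"el, Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions, Comm. Math. Phys. 352 (2017), 215--285.
\bibitem{PMW} M. del Pino, M. Musso, J. Wei, Infinite-time blow-up for the 3-dimensional energy-critical heat equation, Anal. PDE 13 (2020), 215--274.
\bibitem{DK} R. Donninger, J. Krieger, Nonscattering solutions and blowup at infinity for the critical wave equation, Math. Ann. 357 (2013), 89--163.
\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation, Camb. J. Math. 1 (2013), 75--144.
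\bibitem{FK} M. Fila, J. R. King, Grow up and slow decay in the critical Sobolev case, Netw. Heterog. Media 7 (2012), 661--671.
\bibitem{FG} K. Fujiwara, V. Georgiev, Decay estimate for subcritical semilinear damped wave equations with slowly decreasing data, arXiv:2503.12140.
\bibitem{GK} V. A. Galaktionov, J. R. King, Composite structure of global unbounded solutions of nonlinear heat equations with critical Sobolev exponents, J. Differential Equations 189 (2003), 199--233.
\bibitem{GZ} J. Gu, L. Zhao, Soliton resolution for the energy critical damped wave equations in the radial case, preprint (2024).
\bibitem{HKN} N. Hayashi, E. I. Kaikina, P. I. Naumkin, Damped wave equation with super critical nonlinearities, Differential Integral Equations 17 (2004), 637--652.
\bibitem{IIOW} M. Ikeda, T. Inui, M. Okamoto, Y. Wakasugi, $L^p$-$L^q$ estimates for the damped wave equation and the critical exponent for the nonlinear problem with slowly decaying data, Commun. Pure Appl. Anal. 18 (2019), 1967--2008.
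\bibitem{IIW} M. Ikeda, T. Inui, Y. Wakasugi, The Cauchy problem for the nonlinear damped wave equation with slowly decaying data, arXiv:1605.04616.
\bibitem{In} T. Inui, The Strichartz estimates for the damped wave equation and the behavior of solutions for the energy critical nonlinear equation, NoDEA Nonlinear Differential Equations Appl. 26 (2019).
\bibitem{IW} T. Inui, Y. Wakasugi, Unconditional well-posedness for the energy-critical nonlinear damped wave equation, J. Evol. Equ. 21 (2021), 5171--5201.
\bibitem{KeM} C. Kenig, F. Merle, Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation, Acta Math. 201 (2008), 147--212.
\bibitem{KiM} K. Kim, F. Merle, On classification of global dynamics for energy-critical equivariant harmonic map heat flow and radial nonlinear heat equation, Comm. Pure Appl. Math. 78 (2025).
\bibitem{Le} H. A. Levine, Some additional remarks on the nonexistence of global solutions to nonlinear wave equations, SIAM J. Math. Anal. 5 (1974), 138--146.
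\bibitem{MN} P. Marcati, K. Nishihara, The $L^p$-$L^q$ estimates of solutions to one-dimensional damped wave equations and their application to the compressible flow through porous media, J. Differential Equations 191 (2003), 445--469.
\bibitem{Ma} A. Matsumura, On the asymptotic behavior of solutions of semi-linear wave equations, Publ. Res. Inst. Math. Sci. 12 (1976), 169--189.
\bibitem{NN} T. Narazaki, K. Nishihara, Asymptotic behavior of solutions for the damped wave equation with slowly decaying data, J. Math. Anal. Appl. 338 (2008), 803--819.
\bibitem{PS} L. E. Payne, D. H. Sattinger, Saddle points and instability of nonlinear hyperbolic equations, Israel J. Math. 22 (1975), 273--303.
\bibitem{Sh} R. Shen, Nonexistence of multi-bubble radial solutions to the 3D energy critical wave equation, preprint.
\bibitem{TY} G. Todorova, B. Yordanov, Critical exponent for a nonlinear wave equation with damping, J. Differential Equations 174 (2001), 464--489.
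\end{thebibliography}

\end{document}
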